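# Percolation in Small-World Networks: the Full Phase Transition over Any Transitive Base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becchetti et al. analyzed bond percolation on a ring with linearly many random shortcuts, at constant distance from the threshold. We replace the ring by an arbitrary vertex-transitive graph and allow any distance from the threshold. If far more than $n^{2/3}$ shortcuts survive, the critical component sizes have the Erdős–Rényi limit law, and a unique giant of asymptotically deterministic size exists everywhere above the critical window. The exponent $2/3$ is optimal.

With linearly many shortcuts, we find the order of the giant's diameter in the whole supercritical range. For power-law shortcuts of exponent $\alpha<4d/3$ in dimension $d$, we prove that the critical components converge, as metric spaces, to the Erdős–Rényi limit. For long-range percolation this was known when $\alpha<5d/6$.

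## 1 Introduction

Keeping each edge of a graph $G$ independently with probability $p$ produces the *percolation graph* $G_p$. The component of a node in $G_p$ is distributed as the final outbreak of the Reed–Frost epidemic started there, and distances correspond to infection times.

Becchetti, Clementi, Denni, Pasquale, Trevisan and Ziccardi [7] studied the union $\mathcal{SWG}(n,c/n)$ of an $n$-cycle and $\mathcal G_{n,c/n}$. Their main theorem concerns constants $c,\varepsilon>0$ and the value
$$p^*=\frac{\sqrt{c^2+6c+1}-c-1}{2c}.$$
For $p>p^*+\varepsilon$, some $\Omega_\varepsilon(n)$ nodes induce a subgraph of $G_p$ of diameter $O_\varepsilon(\log n)$. For $p<p^*-\varepsilon$, all components have size $O_\varepsilon(\log n)$.

We ask what happens arbitrarily close to $p^*$, whether the ring matters, and how many shortcuts are needed.

### Small-world graphs over a transitive base

A random graph on $n$ nodes is *homogeneous* if its edges are independent and their probabilities are invariant under a group acting transitively on the nodes.

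**Definition 1.1 (Small-world graph).** A *small-world graph* is a homogeneous graph $G$ with edge probabilities $q(x,y)>0$ for $x\ne y$, such that the pairs with $q=1$ form a connected spanning graph, the *base*. We write $c=n\min_{x\neq y}q(x,y)$ and $q(x,x)=0$.

**Definition 1.2 (Percolated model).** For a homogeneous graph $H$ and $\lambda>0$, the graph $X=X(H,\lambda)$ is obtained by adding each pair to $H$ independently, as a *bridge*, with probability $1-e^{-\lambda/n}$. The *local cluster* $\mathrm{LC}(x)$ is the component of $x$ in $H$.

The graph $G_p$ has the law of $X(H,\lambda)$, where
$$\pi=\frac{p}{1-pc/n},\qquad \Pr(xy\in H)=\pi\Big(q(x,y)-\frac cn\Big),\qquad \lambda=n\log\Big(1+\frac{c\pi}{n}\Big).\tag{1}$$
For bounded $c$ we have $\lambda=pc(1+O(1/n))$. All parameters may depend on $n$, and limits are taken as $n\to\infty$.

## 2 Our Contribution

### 2.1 The phase transition of bond percolation

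Let $W=|\mathrm{LC}(x)|$, $\chi=\mathbf EW$ and $m=\mathbf EW^2$. Define
$$R=\lambda\chi,\qquad M=\frac{n^{2/3}\chi}{m^{1/3}},\qquad \omega=\frac{m^{2/3}}{n^{1/3}\chi},\qquad t=\frac{R-1}{\omega}.\tag{2}$$
Here $R$ is a reproduction number, $\omega$ is the width of the critical window and $M$ is the critical component size. Let $\theta$ be the largest solution of $\theta=1-\mathbf Ee^{-\lambda\theta W}$, and let $L_1\ge L_2\ge\cdots$ be the component sizes of $X$.

Let $\zeta(\tau)$ be Aldous's limit [4] of the component sizes of $\mathcal G_{n,1/n+\tau n^{-4/3}}$ divided by $n^{2/3}$. It lists the excursion lengths of $B_s+\tau s-s^2/2$ above its running minimum, where $B$ is Brownian motion.

**Theorem 2.1 (Any transitive base).** *Let $H$ be homogeneous and $\lambda=O(1)$. Assume that $\lambda n^{1/3}\to\infty$, or that $H$ is a percolated ring and $\lambda n\to\infty$.*

1. *If $t\to+\infty$, then $L_1/(\theta n)\to1$ and $L_2/L_1\to0$ in probability.*
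2. *If $t\to-\infty$, then $L_1/M\to0$ in probability.*
3. *If $t\to\tau\in\mathbb R$, then $(L_i/M)_{i\ge1}$ converges in distribution to $\zeta(\tau)$ in $\ell^2$.*

Nothing is assumed about the degree, dimension or expansion of $H$. There are about $\lambda n/2$ bridges, so the first hypothesis asks for far more than $n^{2/3}$ of them. With far fewer, the theorem is false.

**Theorem 2.2 (Optimality).** *For every $\lambda=o(n^{-1/3})$ and even $n$ there is a homogeneous $H$ for which $t$ is bounded, while $L_2/L_1\to1$ and $L_3/L_1\to0$ in probability. In particular, no rescaling of $(L_i)$ converges to any $\zeta(\tau)$.*

The next result contains the main theorem of [7], now for the entire giant and up to the edge of the window.

**Theorem 2.3 (Sizes and diameter).** *Let $H$ be homogeneous, $\lambda=\Theta(1)$ and $\varepsilon=\min\{1,|R-1|\}$. Suppose that $N=\varepsilon^3n\to\infty$. The following hold with probability $1-N^{-\Omega(1)}$.*

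1. *If $R>1$, then $L_1=\Theta(\varepsilon n)$, $L_2=O(\varepsilon^{-2}\log N)$, and the largest component has diameter $O(\varepsilon^{-1}\log N)$. If the expected degree is bounded, this diameter is $\Theta(\varepsilon^{-1}\log N)$.*
2. *If $R<1$, then $L_1=\Theta(\varepsilon^{-2}\log N)$.*

For $\mathcal{SWG}(n,c/n)$ with $p$ bounded away from 1, we have, up to $O(1/n)$,
$$\chi=\frac{1+p}{1-p},\qquad m=\frac{1+4p+p^2}{(1-p)^2},\qquad R=\frac{cp(1+p)}{1-p}.$$
For example, take $c=1$. At $p^*=\sqrt2-1$ we get $M\sim(2-\sqrt2)^{-1/3}n^{2/3}$. For $n^{-1/3}\ll p-p^*\ll1$, the giant has $(4+2\sqrt2+o(1))(p-p^*)n$ nodes.

One more condition determines the geometry inside the window.

**Definition 2.4.** A homogeneous graph with edge probabilities $q$ and $a_0=\min_{x\ne y}q(x,y)>0$ is *well spread* if there are constants $D,\kappa>0$ and $0<\gamma<1/4$ such that its expected degree is at most $D$ and
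$$s(a):=\sum_y\min\{q(x,y),a\}\ \ge\ \kappa a^\gamma\qquad\text{for all }a\in[a_0,1].$$

This holds whenever $c=\Theta(1)$ and the expected degree is bounded. Let $\mathbf{Crit}(\tau)$ be the metric limit [1] of the components of $\mathcal G_{n,1/n+\tau n^{-4/3}}$. Convergence to it is in distribution, for the product Gromov–Hausdorff–Prokhorov topology.

**Theorem 2.5 (Critical geometry).** *Let $G$ be a well-spread small-world graph, and let $p_c$ be the value of $p$ at which $R=1$. There are sequences $M_*\asymp n^{2/3}$, $\ell_*\asymp n^{1/3}$ and $\omega_*\asymp n^{-1/3}$ with the following properties.*

1. *If $n^{1/3}(p-p_c)\to+\infty$, then $L_1/(\theta n)\to1$ and $L_2/L_1\to0$ in probability.*
2. *If $n^{1/3}(p-p_c)\to-\infty$, then $L_1/n^{2/3}\to0$ in probability.*
3. *If $p=p_c+\tau\omega_*$ with $\tau$ fixed, then the components of $G_p$, with edge lengths $1/\ell_*$ and node masses $1/M_*$, converge to $\mathbf{Crit}(\tau)$.*

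### 2.2 Applications to epidemic processes

Start the Reed–Frost process at one node. By homogeneity, in Claim 1 of Theorem 2.1 it infects the largest component, of size $(1+o(1))\theta n$, with probability $(1+o(1))\theta$. In Claim 1 of Theorem 2.3, with bounded expected degree, such an outbreak lasts $\Theta(\varepsilon^{-1}\log(\varepsilon^3n))$ rounds, since its duration lies between half the diameter and the diameter.

### 2.3 Extensions to power-law bridges

**Corollary 2.6.** *Fix $d\geq 1$, $b>0$ and $0\le\alpha<4d/3$. Take the $d$-dimensional torus as base. Give the other pairs probability $\min\{1,b|x-y|^{-\alpha}/Z\}$, where $Z=\sum_{|z|\ge2}|z|^{-\alpha}$ and $|\cdot|$ is the torus graph distance. Then Theorem 2.5 applies. If $\alpha\le d$, then $p_c$ tends to the root of $bp\,\chi_{\mathbb Z^d}(p)=1$, where $\chi_{\mathbb Z^d}(p)$ is the mean cluster size in $\mathbb Z^d$.*

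For $\alpha<d$, Theorem 2.3 applies too. For $d=b=1$ and $\alpha<1$, the work [8] placed the transition between two constants. Both can be taken equal to $\sqrt2-1$.

Now consider *long-range percolation*, which has no base and has edge probabilities $1-e^{-\beta J(x-y)}$. The *hierarchical lattice* is $\bigoplus_{i\ge1}(\mathbb Z/L\mathbb Z)^d$, with $|x|=L^i$ when $i$ is the last nonzero coordinate of $x$.

**Corollary 2.7.** *The following limits hold after scaling distances by $\Theta(n^{-1/3})$ and masses by $\Theta(n^{-2/3})$.*

1. *On a torus or a hierarchical ball, let $J(x)\asymp|x|^{-\alpha}$ be symmetric, with $0<\alpha\le d$. For every $\tau$ there is $\beta=\beta(n)$ at which the components converge to $\mathbf{Crit}(\tau)$.*
2. *Let $d<\alpha<4d/3$, and let $\beta_c$ be critical for the infinite hierarchical lattice with kernel $|x|^{-\alpha}$. On a ball $\Lambda$ of $n$ nodes take the periodic kernel $J(x)=|x|^{-\alpha}+\frac1n\sum_{z\notin\Lambda}|z|^{-\alpha}$. At $\beta_c$ the components converge to $\mathbf{Crit}(0)$.*

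### Roadmap

Section 3 explains the ideas and Section 4 discusses earlier work. Appendix A collects tools. Appendices B, C and D treat the model above, below and inside the window. Appendix E proves Theorem 2.5. Appendix F proves the corollaries and lists what remains open.

## 3 Overview of Our Analysis

**Contracting local clusters.** Given $H$, the bridges join local clusters at rates proportional to the products of their sizes. Aldous's theorem applies if the sums of squares and cubes of these sizes are sufficiently concentrated.

When $\lambda\to0$, the graph $H$ is itself nearly critical and we do not know its exponents. The inequality $\mathbf EW^5\le105\,m^2\chi^3$ removes the need for them. The unknown $m$ cancels, and all errors are controlled by $\chi^3/n\approx1/(\lambda^3n)$.

Above the window, $H$ may have huge clusters. There we use a covariance bound that holds in every graph with independent edges (Lemma A.2).

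**Bounding the number of hops.** We show that every sufficiently deep ball is large, and that balls grow geometrically inside a core of $\Omega(\varepsilon n)$ nodes. A reserve of unexposed bridges then attaches all large balls to the core.

**Well-spread bridges.** We subtract $a$ from every edge probability and follow the model as $a$ varies. The ratio $m/\chi^3$ deteriorates at rate $O(\chi_a^4)$, and a continuity argument gives $\chi_a=O(a^{-\gamma})$. For $\gamma<1/4$ the total loss is bounded.

## 4 Related Work

The value $p^*$ appears in Moore and Newman [21], and a closely related epidemic on a circle was analyzed in [5]. Turova and Vallier [25] found the threshold and the size of the giant for subcritical percolation on $\mathbb Z^d$ superposed with $\mathcal G_{n,c/n}$, with fixed parameters. Janson and Spencer [18] allow any initial graph with bounded $m$ and determine $L_1$ up to $o(n)$. Both papers contract local clusters, as we do. Neither treats the window or distances. For $\mathcal G_{n,p}$ itself, the diameter is known with its leading constant [13, 23].

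On general finite transitive graphs, bounds in the window were obtained under a triangle condition [10]. Metric limits have been derived from barely subcritical estimates in [6, 9], and we use the universality theorem of [6].

The closest work is that of Chatterjee, Maniyar and Sen [11]. They prove the limit in Corollary 2.7 for $\alpha<5d/6$, with an explicit center for the window; ours is defined implicitly. For the hierarchical lattice they pose $5d/6\le\alpha\le d$ as an open problem, and they record Hutchcroft's conjecture [16, §7.1] for $d<\alpha\le4d/3$. Corollary 2.7 covers both ranges except for $\alpha=4d/3$.

Several of our tools have antecedents.

- Lemma A.1 builds on the tree-graph bounds of [3]. Refinements involving $m$ are due to Hutchcroft [17].
- Tree splitting was combined with the BK inequality in [15].
- Appendix E adapts the method of [17] of differentiating moments with respect to a cutoff.
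- Lemma A.3 and the first inequality of Lemma E.2 follow ideas of [2].
- Lemma A.4 is the construction of Sellke [24] and Limic [20].
- Lemma B.2 uses arguments from [19, 22], and Appendix C uses the entropy method of [12].

## A Preliminaries

Let $w_1,w_2,\dots$ be the sizes of the local clusters and $S_k=\sum_iw_i^k$, so that $\mathbf ES_k=n\mathbf EW^{k-1}$. Let $C(x)$ be the component of $x$ in $X$. Let $Z_k$ and $Z_k^X$ count the nodes in components of size at least $k$ of $H$ and of $X$. Since $X$ is homogeneous, Lemmas A.1 and A.2 apply to it as well.

### A.1 Local clusters

The BK inequality bounds the probability that increasing events occur on disjoint edge sets by the product of their probabilities. Note that $w_i^k$ counts the $k$-tuples in cluster $i$, and that distinct clusters are edge-disjoint. Hence, for every power series $f$ with nonnegative coefficients and $f(0)=0$,
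$$\mathbf E\sum_{i_1,\dots,i_j\text{ distinct}}\ \prod_lf(w_{i_l})\le\Big(\mathbf E\sum_if(w_i)\Big)^j,\qquad\text{and so}\qquad\operatorname{Var}S_k\le\mathbf ES_{2k}.\tag{3}$$
Cutting a path at its bridges gives, in the same way,
$$\mathbf E\,\#\{y:\ y\text{ is reachable from }x\text{ using at most }j\text{ bridges}\}\le\chi\sum_{i=0}^jR^i.\tag{4}$$

**Lemma A.1.** *We have $\mathbf EW^k\le(2k-3)!!\,\chi^{2k-1}$, $\mathbf EW^4\le15\,m\chi^4$ and $\mathbf EW^5\le105\,m^2\chi^3$. Moreover, $\mathbf Ee^{W/(4\bar\chi^2)}\le1+1/\bar\chi$ for all $\bar\chi\ge\chi$.*

*Proof.* We recall the argument of [3]. If $k+1$ given nodes are connected, they are the leaves of one of $(2k-3)!!$ trees with internal degrees three, whose $2k-1$ edges are realized by edge-disjoint, possibly trivial, paths. BK and summation over all positions give the first bound.

For $k=5$ the tree has four internal vertices, and two of them are nonadjacent. At each of these two, replace the three incident paths by the single event that their other ends are connected. We obtain two three-point events and three two-point events, all occurring disjointly. Apply BK and sum from the leaves inward. Each three-point event contributes $m$, and each two-point event contributes $\chi$. For $k=4$, do this at one internal vertex.

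The last claim follows from the first and $(2k-3)!!\le2^kk!$. ∎

**Lemma A.2.** *For integers $j\le k$, $\operatorname{Cov}(Z_j,Z_k)\le3k\,\mathbf EZ_k$.*

*Proof.* Assume $k\ge2$, since $Z_1=n$. Every tree with at least $k$ nodes is a union of edge-disjoint subtrees with between $k$ and $3k$ nodes. Indeed, while the rooted tree has at least $3(k-1)$ edges, take a lowest node with at least $k-1$ edges below it. Remove whole branches at that node until between $k-1$ and $2(k-1)$ edges are gone, and repeat.

Split in this way a spanning tree of each cluster of size at least $k$, and assign each of its nodes to one piece containing it. At most $3kZ_k$ ordered pairs are assigned to a common piece. For every other pair $(x,y)$ counted by $Z_jZ_k$, the events $|\mathrm{LC}(x)|\ge j$ and $|\mathrm{LC}(y)|\ge k$ occur disjointly. Apply BK. ∎

### A.2 Exploring the bridges

Put $\phi(h)=\mathbf E(1-e^{-hW})$, a concave function.

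**Lemma A.3.** *For $\eta>0$, let $\Phi=\mathbf E(1-e^{-\eta|C(x)|})$ and $y=\eta+\lambda\Phi$. Then $y-\eta\le\lambda\phi(y)$.*

*Proof.* Mark nodes independently with probability $1-e^{-\eta}$, and condition on $\mathrm{LC}(x)=A$. The set $U$ of nodes connected to a mark in $X-A$ has expected size at most $n\Phi$. The component $C(x)$ is unmarked exactly when $A$ has no mark and no bridge to $U$. By Jensen's inequality, this has probability at least $e^{-(\eta+\lambda\Phi)|A|}$. Hence $\Phi\le\phi(y)$. ∎

Given $H$, let $\xi_i$ be independent exponential variables of rates $\lambda w_i/n$, and set $F(s)=\sum_iw_i\mathbf 1\{\xi_i\le s\}$.

**Lemma A.4.** *One can couple $F$ with $X$ so that the following holds. If $F(s)>s$ on $[s_1,s_2]$, there are $a\in[0,s_1]$ and a local cluster such that the number $T_j$ of nodes reachable from it with at most $j$ bridges satisfies*
$$T_{j+1}\ge F(a+T_j)-a,\qquad T_\infty\ge s_2-s_1.$$

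*Proof.* Run a breadth-first visit of the local clusters, together with a clock. When the queue is empty, advance the clock to the next $\xi_i$ and enqueue cluster $i$ as a new root. To process a cluster of size $w$, advance the clock by $w$ and enqueue as its neighbors the clusters whose $\xi_i$ were passed. By memorylessness, each undiscovered cluster $i$ is enqueued independently with the correct probability $1-e^{-\lambda ww_i/n}$.

Whenever all discovered clusters have been processed, $F(s)\le s$. So $[s_1,s_2]$ lies within the visit $[a,a+T_\infty)$ of one component. Finally, $T_{j+1}=F(a+T_j)-F(a-)$ and $F(a-)\le a$. ∎

**Lemma A.5.** *Let $\mu=\mathbf ES_6/(\mathbf ES_3)^2$. Under the hypotheses of Theorem 2.1, $\omega^3\le\mu=o(\max\{1,R\}^3)$.*

*Proof.* We have $\omega^3=(\mathbf ES_3)^2/(\mathbf ES_2)^3$, and Hölder's inequality gives $(\mathbf ES_3)^4\le(\mathbf ES_2)^3\,\mathbf ES_6$. By Lemma A.1, $\mu\le105\chi^3/n=105R^3/(\lambda^3n)$.

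On a ring with edge probability $r$, the variable $W$ has the law of $\min\{n,1+Y_1+Y_2\}$ with $Y_1,Y_2$ independent and geometric. Both $\chi$ and $(\mathbf EW^5)^{1/5}$ then have order $\min\{n,1/(1-r)\}$. Since $m\ge\chi^2$, we get $\mu=O(\chi/n)=O(R/(\lambda n))$. ∎

### A.3 Multiplicative random graphs

Take finitely many finite connected graphs, called *blobs*. Blob $i$ has mass $x_i>0$, spread evenly over its nodes. Independently for each $i<j$, with probability $1-e^{-zx_ix_j}$, join a uniform node of blob $i$ to a uniform node of blob $j$. Put $\sigma_k=\sum_ix_i^k$.

**Theorem A.6.** *Suppose that $\sigma_3/\sigma_2^3\to1$, $z-1/\sigma_2\to\tau$ and $x_{\max}/\sigma_2\to0$.*

1. *([4, Proposition 4]) The ordered component masses converge in distribution to $\zeta(\tau)$ in $\ell^2$.*
2. *([6, Theorem 3.4]) Let $d_{\max}$ be the largest blob diameter, $\bar d_i$ the mean distance between two independent uniform nodes of blob $i$, and $\rho=\sum_ix_i^2\bar d_i$. Suppose that for some $\eta_0,r_0>0$ the quantities*
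$$\frac{x_{\max}}{\sigma_2^{3/2+\eta_0}},\qquad\frac{\sigma_2^{r_0}}{x_{\min}},\qquad\frac{d_{\max}\,\sigma_2^{3/2-\eta_0}}{\rho+\sigma_2},\qquad\frac{\sigma_2\,x_{\max}\,d_{\max}}{\rho}$$
*tend to zero. Then the components, with distances multiplied by $\sigma_2^2/(\sigma_2+\rho)$, converge to $\mathbf{Crit}(\tau)$.*

For random blobs it suffices that the hypotheses hold in probability, by passing to subsequences.

## B The Model above the Threshold

To *thin* $H$ is to keep each of its edges independently with a common probability. This preserves homogeneity and lowers $\chi$ continuously to 1.

### B.1 Proof of Claim 1 of Theorem 2.1

Put $h=\lambda\theta$, $\psi=\mathbf E\min\{1,hW\}^2$ and $Q=nh\psi$.

**Step 1: $Q\to\infty$.** Thinning $H$ or lowering $\lambda$ can only decrease $Q$. If $R>2$, thin $H$, and then lower $\lambda$ if necessary, until $R=2$. By Lemma A.5 we still have $t\to\infty$. So assume $R\le2$.

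From $h/\lambda=\phi(h)\ge h\chi-h^2m/2$ we get
$$h\ge\frac{2(R-1)\chi}{Rm}\ge t\,(nm)^{-1/3}.$$
Fix $K$ and let $h_1=K(nm)^{-1/3}$, which is at most $h$ for large $n$. Since $\min\{1,x\}^2\ge x^2-x^5$,
$$Q\ge nh_1\big(h_1^2m-h_1^5\,\mathbf EW^5\big)=K^3-K^6\mu=K^3-o(1).$$

**Step 2: upper bound.** For $x\ge0$ we have $1-e^{-x}-xe^{-x}\ge\frac14\min\{1,x\}^2$. Therefore
$$1-\lambda\phi'(h)=\frac{\phi(h)-h\phi'(h)}{\theta}\ge\frac{\psi}{4\theta}.$$
Lemma A.3 and concavity give $y-\eta\le h+\lambda\phi'(h)(y-h)$. Hence $\lambda\Phi\le y\le h+4\eta\theta/\psi$.

Choose $\eta=Q^{1/2}/(\theta n)$ and $k=Q^{-1/4}\theta n$. Then $\Phi\le\theta(1+4Q^{-1/2})$ and
$$\mathbf EZ^X_k\le\frac{n\Phi}{1-e^{-\eta k}}\le(1+o(1))\theta n.\tag{5}$$

**Step 3: lower bound.** Let $\bar F(s)=\mathbf E[F(s)\mid H]$, which is concave in $s$. Fix $r\in(0,1)$ and put $s=r\theta n$, $f(j)=1-e^{-rhj}$ and $d_j=f(j)-f(j-1)$. Then
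$$\mathbf E\bar F(s)-s=n\,\mathbf E\big[1-e^{-rhW}-r(1-e^{-hW})\big]=\Omega_r(n\psi).$$
Also $\bar F(s)=\sum_jd_jZ_j$ and $\sum_jjd_j\le1+1/(rh)$. By Lemma A.2, and because $h=O(1)$,
$$\operatorname{Var}\bar F(s)\le6n\,\mathbf E\sum_{j\le W}jd_jf(j)\le6n\,\mathbf E\Big[f(W)\min\Big\{W,1+\frac1{rh}\Big\}\Big]=O_r\Big(\frac{n\psi}h\Big).$$
Note that $n\psi/h=(n\psi)^2/Q$.

Fix $\delta\in(0,1/2)$ and let $s_1=\delta\theta n$, $s_2=(1-\delta)\theta n$. Chebyshev's inequality at both endpoints and concavity show that $\bar F(s)-s=\Omega_\delta(n\psi)$ throughout $[s_1,s_2]$, with probability $1-o(1)$.

To control $F-\bar F$, condition on $H$ and symmetrize $F(s)-F(s_1)$ with independent signs. Given the $\xi_i$, the symmetrized sum is a martingale in $s$. Doob's inequality, together with the variance of $F(s_1)$, yields
$$\mathbf E\sup_{[s_1,s_2]}|F-\bar F|^2=O\Big(\mathbf E\sum_iw_i^2\cdot hw_i\,e^{-\delta hw_i}\Big)=O_\delta\Big(\frac{n\psi}h\Big).$$
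Thus $F(s)>s$ on $[s_1,s_2]$ with probability $1-o(1)$, and Lemma A.4 gives $L_1\ge(1-2\delta)\theta n$.

On this event $Z_k^X\ge L_1$. As $\delta$ is arbitrary, (5) forces both $Z_k^X/(\theta n)$ and $L_1/(\theta n)$ to tend to 1 in probability. Finally, $L_2\le\max\{k,Z_k^X-L_1\}$. ∎

### B.2 Deep balls are large

For the rest of this appendix, $\lambda=\Theta(1)$, $R>1$, $\varepsilon=\min\{1,R-1\}$ and $N=\varepsilon^3n\to\infty$. *Level $j$* of $x$ is the set of nodes at distance $j$ from $x$ in $X$, and $B(x,j)$ is the ball of radius $j$.

**Lemma B.1.** *$\Pr(|C(x)|\ge k)\le C_0(\varepsilon+k^{-1/2})$ for a constant $C_0$.*

*Proof.* We may assume $k\ge1$ and $\varepsilon<1$. Use Lemma A.3 with $\eta=1/k$. Since $W\ge1$ and $y=O(1)$, we have $\phi(y)\le\chi y-\Omega(y^2)$. Hence $y^2=O(\varepsilon y+\eta)$, so $\Phi=O(\varepsilon+k^{-1/2})$. ∎

**Lemma B.2.** *For every $K$ there is $K'$ such that, with probability $1-O(1/N)$, every ball of radius $K'\varepsilon^{-1}\log N$ is a whole component or has at least $k=K\varepsilon^{-2}\log N$ nodes.*

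*Proof.* Let $\Gamma(r)$ be the largest probability, over node sets $A$ and $x\in A$, that level $r$ of $x$ in $X[A]$ is nonempty. Given levels $0,\dots,j$, of which the last has $g$ nodes, level $j+r$ is nonempty with probability at most $g\Gamma(r)$.

*Survival.* If $|C(x)|\le\delta r^2$, some level in $(r,2r]$ has at most $\delta r$ nodes. Stopping at the first such level gives, for $r\le1/\varepsilon$ and $\delta\le1$,
$$\Gamma(3r)\le\frac{2C_0}{r\sqrt\delta}+\delta r\,\Gamma(r)^2.$$
Take $\delta=1/(6C_1)$ with $C_1$ large. By induction, $r\Gamma(r)\le C_1$ for powers of three up to $1/\varepsilon$. So $\Gamma(r)\le C_2/r$ for all $r\le1/\varepsilon$, with $C_2=3C_1$.

*One thin ball.* We claim that for a small constant $\delta'$, whenever $v\le\delta'\rho\min\{\rho,1/\varepsilon\}$,
$$\Pr\big(\text{level }\rho\text{ of }x\text{ is nonempty},\ |B(x,\rho)|\le v\big)\le\frac\rho v\,e^{-\delta'\rho^2/v}.\tag{6}$$
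Put $g=2v/\rho$. The event is empty unless $g\ge1$. Call a level *narrow* if it has at most $g$ nodes, and let $b=\lceil2C_2g\rceil\le\min\{\rho/2,1/\varepsilon\}$.

Let $j_1$ be the first narrow level from $b$ on, and $j_{l+1}$ the first narrow level from $j_l+b$ on. On the event in (6), more than $\rho/2$ of the levels $1,\dots,\rho$ are narrow. Hence $j_i\le\rho$ for $i=\lfloor\rho/(2b)\rfloor$, and level $j_i$ is nonempty. This has probability at most $\Gamma(b)(g\Gamma(b))^{i-1}\le2^{-i}/g$, which proves (6).

*All balls.* Let $r$ be the largest power of two not exceeding $K'\varepsilon^{-1}\log N$. Put $r_j=2^{-j}r$ and $k_j=8^{-j}k$.

Suppose level $r$ of $x$ is nonempty and $|B(x,r)|<k$. Since $k\le r^3$, there is $j$ with $r_j\ge2$, $|B(x,r_j)|<k_j$ and $|B(x,r_{j+1})|\ge k_{j+1}$. By the triangle inequality, every node of $B(x,r_{j+1})$ satisfies the event in (6) with $\rho=r_{j+1}$ and $v=k_j$.

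For large $K'$ these values satisfy the hypothesis of (6). By Markov's inequality, such an $x$ exists with probability at most
$$\sum_j\frac n{k_{j+1}}\cdot\frac{r_{j+1}}{k_j}\,e^{-\delta'r_{j+1}^2/k_j}=\frac{4nr}{k^2}\sum_j32^je^{-\delta'2^jr^2/(4k)}.$$
Here $nr/k^2=O(N)$ and $r^2/k\ge(K'^2/4K)\log N$. The bound is $O(1/N)$ for large $K'$. ∎

### B.3 A core of small diameter

**Lemma B.3.** *If $R\le2$, then with probability $1-O(1/N)$ some $\Omega(\varepsilon n)$ nodes have pairwise distances $O(\varepsilon^{-1}\log N)$ in $X$.*

*Proof.* Here $\chi=O(1)$, so $W$ has a bounded exponential moment by Lemma A.1. Let $\beta=\delta\varepsilon$ and $s^*=\delta\varepsilon n$ for a small constant $\delta$. Put $\kappa_i=\frac{\lambda w_i}n(1-e^{-\beta w_i})$. Then
$$\frac1\beta\sum_i\kappa_i\mathbf 1\{\xi_i>s^*\}\ge\frac\lambda n\Big(S_2-\beta S_3-\sum_iw_i^2\mathbf 1\{\xi_i\le s^*\}\Big).$$
Given $H$, the last sum has mean at most $\lambda\delta\varepsilon S_3$ and variance at most $S_4$. By (3) and Chebyshev's inequality, the right side is at least $1+\varepsilon/2$ with probability $1-O(1/(\varepsilon^2n))$.

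Given $H$, the process $\exp\big(-\beta F(s)+\sum_i\kappa_i\min\{s,\xi_i\}\big)$ is a martingale of mean one. It stays below $N$ with probability at least $1-1/N$. On both events, with $k=4\log N/(\beta\varepsilon)$,
$$F(s)\ge(1+\varepsilon/2)s-\varepsilon k/4\qquad\text{for all }s\le s^*.$$

Apply Lemma A.4 on $[k,s^*]$. It gives $T_\infty\ge s^*-k$, and $T_{j+1}\ge(1+\varepsilon/4)T_j$ whenever $k\le T_j\le s^*-k$. By Lemma B.2, $T_j\ge k$ for some $j=O(\varepsilon^{-1}\log N)$. Since $k=o(s^*)$ and $s^*/k\le N$, we get $T_J\ge s^*/2$ for a deterministic $J=O(\varepsilon^{-1}\log N)$.

It remains to count local edges. Each of these $T_J$ nodes is joined to the root by a chain of at most $J+1$ distinct local clusters, linked by bridges. Its distance to a fixed node of the root is at most the total size of the chain. By (3), for a small constant $b$, the expected number of such chains of total size above $\ell$ is at most
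$$e^{-b\ell}\,\frac n\lambda\sum_{j\le J}\big(\lambda\,\mathbf E[We^{bW}]\big)^{j+1}.$$
This is at most $1/n$ for some $\ell=O(J+\log n)$. Finally, $\log n=O(\varepsilon^{-1}\log N)$, as one sees by treating $\varepsilon\ge n^{-1/6}$ and $\varepsilon<n^{-1/6}$ separately. ∎

### B.4 Wrapping up: proof of Claim 1 of Theorem 2.3

Lower $\lambda$ to $\lambda/(1+\varepsilon/3)$. Then thin $H$, and lower $\lambda$ further if necessary, until the reproduction number is $1+\varepsilon/2$. This gives a subgraph $X^-\subseteq X$ and leaves independent *reserve* bridges of intensity at least $\lambda\varepsilon/4$. Let $U$ be the set that Lemma B.3 provides in $X^-$.

Reveal everything except the reserve bridges with exactly one end in $U$. Let $k=\lceil K\varepsilon^{-2}\log N\rceil$ with $K$ large. A given set of at least $k$ nodes outside $U$ has no reserve bridge to $U$ with probability $e^{-\Omega(\varepsilon^2k)}\le N^{-2}$.

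A family of disjoint connected sets of size at least $k$ has at most $Z_k^X/k$ members, and $\mathbf EZ_k^X/k=O(N)$ by Lemma B.1. So, for any such family determined by $X-U$, all members are adjacent to $U$ with probability $1-O(1/N)$. We use two families.

*Sizes.* Take the components of $X-U$ of size at least $k$. It follows that every component of $X$ not containing $U$ has fewer than $k$ nodes. Thus $L_2<k$ and $|U|\le L_1\le Z_k^X$. Lemmas A.2 and B.1 give $Z_k^X=O(\varepsilon n)$ with probability $1-O(N^{-1}\log N)$.

*Diameter, upper bound.* Let $r=O(\varepsilon^{-1}\log N)$ be the radius that Lemma B.2 gives for size $k$. Take a maximal disjoint family of radius-$r$ balls of $X-U$ with at least $k$ nodes each. Suppose $x$ is in the giant, at distance more than $r$ from $U$. Then $B(x,r)$ is a ball of $X-U$ with at least $k$ nodes, so it meets a member of the family. Hence $x$ is within distance $3r+1$ of $U$.

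*Diameter, lower bound.* Suppose $R\le2$. By (4), the expected number of pairs within distance $\frac1{2\varepsilon}\log N$ is
$$O(n\varepsilon^{-1}N^{1/2})=O\big((\varepsilon n)^2N^{-1/2}\big).$$
The giant has $\Omega((\varepsilon n)^2)$ pairs, so Markov's inequality gives the bound. If $R>2$ and the expected degree is at most $D$, use instead the bound $n(D+1)^j$ on the expected number of pairs within distance $j$. ∎

## C The Model below the Threshold

**Proof of Claim 2 of Theorem 2.1.** By (4), $\mathbf E\sum_iL_i^2\le n\chi/(1-R)=M^2/|t|$. ∎

**Proof of Claim 2 of Theorem 2.3.** By (4), $\mathbf E|C(x)|\le\bar\chi:=1/(\lambda\varepsilon)$. Lemma A.1, applied to $X$, gives
$$\Pr(L_1\ge k)\le\frac{n}{k\bar\chi\,(e^{k/(4\bar\chi^2)}-1)}.$$
This is $O(1/N)$ for $k=8\bar\chi^2\log N$.

For the lower bound, let $k=\lceil\delta\varepsilon^{-2}\log N\rceil$ and $E=\{|C(x)|\ge k\}$. Let $\Pr'$ be the law with bridge intensity $(1+\varepsilon)/\chi=\lambda+O(\varepsilon)$. Claim 1 and homogeneity give $\Pr'(E)=\Omega(\varepsilon)$.

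To decide $E$, reveal $H$ and then the bridges at the nodes of $C(x)$, one node at a time, stopping after $k$ nodes. Each revealed pair contributes $O(\varepsilon^2/n)$ to the relative entropy of $\Pr'$ with respect to $\Pr$. By the chain rule, data processing and Lemma B.1,
$$\Pr{}'(E)\Big(\log\frac{\Pr'(E)}{\Pr(E)}-1\Big)\le O(\varepsilon^2)\,\mathbf E'\min\{|C(x)|,k\}=O(\varepsilon^3k).$$
For small $\delta$ this gives $\Pr(E)\ge\varepsilon N^{-1/2}$. By Lemma A.2,
$$\Pr(Z_k^X=0)\le\frac{3k}{n\Pr(E)}=O(N^{-1/2}\log N).\qquad∎$$

## D The Model inside the Critical Window

**Proof of Claim 3 of Theorem 2.1.** Since $t$ is bounded, Lemma A.5 gives $R\to1$, $\omega\to0$ and $\mu\to0$. By (3) and Hölder's inequality,
$$\operatorname{Var}S_3\le\mathbf ES_6=\mu(nm)^2,\qquad\operatorname{Var}S_2\le(\mathbf ES_3)^{2/3}(\mathbf ES_6)^{1/3}=\mu^{1/3}(\omega n\chi)^2.$$
Also $\max_iw_i^6\le S_6$. Hence
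$$S_2=n\chi(1+o_P(\omega)),\qquad S_3=nm(1+o_P(1)),\qquad\max_iw_i=o_P\big((nm)^{1/3}\big).$$

Take the local clusters as blobs, with $x_i=w_i/M$ and $z=\lambda M^2/n=R/\omega$. Then $\sigma_2=\omega S_2/(n\chi)$ and, in probability,
$$\frac{\sigma_3}{\sigma_2^3}=\frac{M^3S_3}{S_2^3}\to1,\qquad z-\frac1{\sigma_2}=t+\frac1\omega\Big(1-\frac{n\chi}{S_2}\Big)\to\tau,\qquad\frac{x_{\max}}{\sigma_2}\sim\frac{\max_iw_i}{(nm)^{1/3}}\to0.$$
Theorem A.6 completes the proof. ∎

**Proof of Theorem 2.2.** Choose $\varepsilon\to0$ with $\varepsilon^3n\to\infty$ and $\lambda\varepsilon^2n\to0$. Let $H$ consist of two independent Erdős–Rényi graphs $X(\emptyset,1+\varepsilon)$ on $n/2$ nodes each. By Theorem 2.1, $H$ has two clusters of size $(1+o_P(1))\varepsilon n$, and all others have size $o_P(\varepsilon n)$.

For $k=\lceil\varepsilon^{-2}\rceil$ we have $S_2\le\sum_x\min\{|\mathrm{LC}(x)|,k\}+Z_k^2$. Lemmas B.1 and A.2 give $\mathbf ES_2=O(\varepsilon^2n^2)$. Thus $R\to0$. Since $\mathbf ES_3=\Omega(\varepsilon^3n^3)$, we have $\omega=\Omega(1)$, and $t$ is bounded.

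By (4), the expected number of pairs connected in $X$ but not in $H$ is at most $n\chi R/(1-R)=o(\varepsilon^2n^2)$. So the two large clusters stay separate and grow by $o_P(\varepsilon n)$, and every other component has size $o_P(\varepsilon n)$. ∎

## E Well-Spread Graphs

Let $G$ be well spread, with or without a base. Put $c=na_0$ and decompose $G_p$ as in (1). Definition 2.4 at $a=a_0$ gives $c=\Omega(n^{-\gamma/(1-\gamma)})$. Thus, for a constant $\eta>0$ and large $n$,
$$n^{-1/3+\eta}\le c\le2D.\tag{7}$$
If $R\ge1/2$, then $p$ is bounded away from zero, because $\lambda=O(pD)$ and $\chi\le1/(1-pD)$ for $pD<1$. Let $\mathsf T$ be the matrix of connection probabilities in $H$.

### E.1 Varying the cutoff

For $a\in[a_0,1]$, let $H_a$ have edge probabilities $\pi(q-a)_+$. Thus $H_{a_0}=H$ and $H_1$ is empty. Define $\chi_a$, $m_a$ and $\mathsf T_a$ accordingly.

**Lemma E.1.** *If $R\le2$ and $p\ge p_0$ for a constant $p_0>0$, then $m\asymp\chi^3$, $\operatorname{tr}\mathsf T^4=O(n\chi)$, and*
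$$\frac1{\chi_a}=\frac1\chi+\pi\big(s(a)-s(a_0)\big)+O(a^{1-3\gamma}).\tag{8}$$

*Proof.* All these functions of $a$ are continuous and piecewise smooth. Let $\nu=s'(a)=\#\{y:q(x,y)>a\}$, and let $W_x$ be the cluster size of $x$ in $H_a$. Russo's formula for $S_2$ and $S_3$ gives
$$-\partial_a\chi_a=\frac\pi n\sum\mathbf E^{xy}[W_xW_y;\,x\not\leftrightarrow y],\qquad-\partial_am_a=\frac{3\pi}n\sum\mathbf E^{xy}[W_x^2W_y;\,x\not\leftrightarrow y].$$
The sums are over ordered pairs with $q(x,y)>a$, and under $\mathbf E^{xy}$ the edge $xy$ is deleted.

By BK, the summands are at most $\chi_a^2$ and $m_a\chi_a$. By Harris's inequality, for $j=1,2$,
$$\mathbf E^{xy}[W_x^jW_y;\,x\not\leftrightarrow y]\ge\mathbf E[W_x^jW_y;\,x\not\leftrightarrow y]\ge\chi_a\,\mathbf EW_x^j-\mathbf E[W_x^{j+1};\,x\leftrightarrow y].$$
Summed over $y$, the last term is at most $\mathbf EW_x^{j+2}$. Lemma A.1 now yields
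$$\pi(\nu-3\chi_a^3)\le\partial_a\frac1{\chi_a}\le\pi\nu,\qquad\partial_a\log\frac{m_a}{\chi_a^3}\le45\pi\chi_a^4.\tag{9}$$

Since $1/\chi\ge\lambda/2\ge\pi s(a_0)/3$, integration gives
$$\frac1{\chi_a}\ge\pi\Big(\frac{\kappa a^\gamma}3-3\int_{a_0}^a\chi_b^3\,db\Big).$$
Put $K=6/(p_0\kappa)$. Suppose that $\chi_b\le Kb^{-\gamma}$ on $[a_0,a)$. Then the subtracted term is at most $12K^3a^{1-3\gamma}$. As $1-3\gamma>\gamma$, this is at most $\kappa a^\gamma/12$ for $a$ below a constant $a_1$, and so $\chi_a\le\frac23Ka^{-\gamma}$.

By continuity, $\chi_a\le Ka^{-\gamma}$ on $[a_0,a_1]$. By monotonicity, $\chi_a=O(a^{-\gamma})$ on $[a_0,1]$. With (9), this proves (8).

It also shows that $\int_{a_0}^1\chi_a^4\,da=O(1)$. Since $m_1=\chi_1=1$, (9) gives $m=\Omega(\chi^3)$. Lemma A.1 gives $m\le\chi^3$.

Finally, Russo's formula and BK bound every entry of $-\partial_a\mathsf T_a$ by $\pi\chi_a^2$. So
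$$-\partial_a\operatorname{tr}\mathsf T_a^4\le4\pi n\chi_a^5\le4\pi n\chi\,\chi_a^4.$$
Integrate, using that $\mathsf T_1$ is the identity. ∎

### E.2 Varying the percolation probability

Primes now denote derivatives with respect to $\pi$.

**Lemma E.2.** *We have $m\le\chi(\chi+\pi\chi')$, $\chi'\le D\chi^2$, $m'\le3Dm\chi$ and*
$$|\chi''|\le2D^2\chi^3+D^2\chi^2\operatorname{tr}\mathsf T^4/n.$$

*Proof.* Let $u,v\in\mathrm{LC}(o)$. By Menger's theorem, either $o$ has edge-disjoint paths to $u$ and $v$, or some edge separates $o$ from both. The first case contributes at most $\chi^2$ to $m$.

In the second case let $(x,y)$ be the last such edge. After its deletion, $y$ lies outside the cluster $A$ of $o$ and has edge-disjoint paths to $u$ and $v$. Condition on $A$, apply BK outside $A$, and sum over $v$. The result is at most $\chi$ times the probability that $(x,y)$ is present and pivotal for $o\leftrightarrow u$, with $x$ on the side of $o$. These probabilities sum to $\pi\chi'$. This proves the first inequality.

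The next two follow from Russo's formula and BK, as in Lemma E.1.

Let $\mathsf B$ be the matrix with off-diagonal entries $q-a_0$ and zero diagonal. Its row sums, and hence its norm, are at most $D$. Then $n\chi''$ is the sum, over nodes $u,v$ and ordered pairs of distinct edges $e,f$, of $\mathsf B_e\mathsf B_f$ times the expected mixed difference of $\mathbf 1\{u\leftrightarrow v\}$ in $e$ and $f$. This difference is nonzero in two cases.

It is $+1$ if both edges are needed to connect $u$ and $v$. By BK, these terms total at most $2nD^2\chi^3$.

It is $-1$ if each edge alone joins the clusters of $u$ and $v$. Since $\sum_u\Pr(u\leftrightarrow x\leftrightarrow x')\le\chi\,\mathsf T^2(x,x')$, these terms total at most
$$\chi^2\operatorname{tr}(\mathsf B\mathsf T^2\mathsf B\mathsf T^2)\le D^2\chi^2\operatorname{tr}\mathsf T^4.\qquad∎$$

### E.3 Distances

Let $K=\lceil c^{-1}\log^2n\rceil$, which is $o(n^{1/3})$ by (7). Summing over ordered pairs connected in $H$, define
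$$Y=\sum_{x\leftrightarrow y}\big(d_H(x,y)+1\big),\qquad Y_K=\sum_{x\leftrightarrow y}\min\{d_H(x,y)+1,K\},\qquad\ell=\frac{M^2\,\mathbf EY_K}{(n\chi)^2}.$$

**Lemma E.3.** *Suppose that $p=\Omega(1)$, $t\to\tau$ and $\liminf\chi>1$. Then $M\asymp n^{2/3}$ and $\ell\asymp n^{1/3}$. The components of $G_p$, with edge lengths $1/\ell$ and node masses $1/M$, converge to $\mathbf{Crit}(\tau)$.*

*Proof.* By (7), Appendix D applies. So $R\to1$, and the first three hypotheses of Theorem A.6 hold. By Lemma E.1,
$$\chi\asymp1/c,\qquad M\asymp n^{2/3},\qquad\omega\asymp\chi n^{-1/3}=O(n^{-\eta}).$$

*Blob diameters.* Let $g_j$ be the expected number of $y$ with $j\le d_H(x,y)<\infty$. Conditioning on the first $j$ levels gives $g_j\le(g_j-g_{j+1})\chi$. Hence $g_j\le\chi e^{-j/\chi}$. With probability $1-O(n^{-4})$, therefore, $d_{\max}<K$ and $Y=Y_K$.

*Mean distances.* Applying BK at each node of a geodesic gives $\mathbf EY\le n\chi^2$. A geodesic contains every pivotal edge, so $\mathbf EY\ge n(\chi+\pi\chi')\ge nm/\chi$ by Lemma E.2. Thus $\mathbf EY_K\asymp n\chi^2$ and $\ell\asymp n^{1/3}$.

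Let $P_j$ count the ordered pairs within distance $j$ in $H$. Then
$$Y_K=KS_2-\sum_{j=0}^{K-2}P_j.\tag{10}$$
As in (3), $\operatorname{Var}P_j\le\mathbf ES_4\le3n\chi^5$. So $Y_K$ has standard deviation $O(K\sqrt{n\chi^5})=o(n\chi^2)$, and $Y/\mathbf EY_K\to1$ in probability.

*The four conditions.* We have $\sigma_2+\rho=Y/M^2$, so $(\sigma_2+\rho)/\sigma_2^2=(1+o_P(1))\ell$. The following estimates hold with probability $1-o(1)$.

First, $Y/S_2\asymp\chi$ and $Y-S_2\ge S_2-n=\Omega(S_2)$. Hence $\rho/\sigma_2\asymp\chi$ and $d_{\max}\sigma_2/\rho=O(\log^2n)$. Next, Lemma A.1 gives $\max_iw_i=O(\chi^2\log n)$, so $x_{\max}=O(\sigma_2^2\log n)$. Finally, $x_{\min}\ge1/M$ and $\sigma_2=O(n^{-\eta})$. All four conditions follow, with $\eta_0=1/4$ and $r_0=1/\eta$.

*Redundant bridges.* Give each pair a Poisson number of bridges, of mean $\lambda/n$. Delete those inside a blob, and keep one uniformly chosen bridge between any two adjacent blobs. The result is the graph of Theorem A.6.

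Given $H$, the expected number of deletions is at most $\lambda S_2/n+(\lambda S_2/n)^2=O_P(1)$. The ends of a deleted bridge remain within distance $2K$. So all distances change by $O_P(K)=o_P(\ell)$, and the limit is unaffected. ∎

### E.4 Wrapping up: proof of Theorem 2.5

As $p$ goes from 0 to 1, $R$ increases continuously and strictly from 0 to $\lambda n$, because the base is connected. So $p_c$ is well defined. On the interval $I$ where $1/2\le R\le2$, Lemmas E.1 and E.2 give
$$\chi\asymp c^{-1},\qquad M\asymp n^{2/3},\qquad\omega\asymp c^{-1}n^{-1/3},\qquad R'\asymp c(\chi+\pi\chi')\asymp c^{-1},\qquad R''=O(c^{-2}).$$
Also $d\pi/dp=1+O(1/n)$. Thus $I$ extends $\Omega(c)\gg n^{-1/3}$ on both sides of $p_c$, and $t\asymp n^{1/3}(p-p_c)$ on $I$.

Claims 1 and 2 now follow from Theorem 2.1. To the right of $I$, Lemma A.5 gives $t\to\infty$. To the left of $I$, use the monotonicity of $L_1$ in $p$.

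Let $M_*$, $\ell_*$ and $\omega_*$ be the values of $M$, $\ell$ and $\omega/R'$ at $p_c$. Moving $p$ by $O(n^{-1/3})$ changes $\chi$, $m$ and $R'$ by factors $1+O(c^{-1}n^{-1/3})=1+o(1)$. Russo's formula and BK give $0\le(\mathbf EP_j)'\le nD\chi^2$. So, by (10), $\mathbf EY_K$ changes by $O(Kn^{-1/3})\,n\chi^2=o(n\chi^2)$.

At $p=p_c+\tau\omega_*$ we therefore have $t\to\tau$, $M\sim M_*$ and $\ell\sim\ell_*$. The base edges ensure $\liminf\chi>1$, and Lemma E.3 gives Claim 3. ∎

## F Generalizations and Outlook

### F.1 Power-law bridges

**Proof of Corollary 2.6.** The expected degree is at most $2d+b$. We check the lower bound on $s(a)$ in three cases.

- If $\alpha<d$, then $s(a)\ge s(a_0)=\Omega(1)$.
- If $\alpha=d$, then $s(a_0)=\Omega(1/\log n)$, which suffices for $a\le n^{-1/2}$. For larger $a$, the nodes at distance at least $n^{1/(2d)}$ have $q\le a$ and contribute $\Omega(1)$.
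- If $\alpha>d$, then $\Omega(a^{-d/\alpha})$ nodes have $q=\Omega(a)$. So we can take $\gamma=1-d/\alpha<1/4$.

Now let $\alpha\le d$ and $p=p_c$. Let $a=o(1)$ be the largest value of $q$ outside the base. Then $s(a)=b+o(1)$ and $1/\chi=\lambda=\pi s(a_0)+o(1)$. By (8), $1/\chi_a=bp_c+o(1)$.

The graph $H_a$ is nearest-neighbor percolation on the torus with parameter $p_c+o(1)$. For fixed $p$, the mean cluster size on the torus tends to $\chi_{\mathbb Z^d}(p)$. This follows from exponential tails when the limit is finite, and from Fatou's lemma otherwise. Since $\chi_{\mathbb Z^d}$ is monotone and continuous as a map into $[1,\infty]$ [3], the claim follows. ∎

### F.2 Long-range percolation

**Proof of Claim 1 of Corollary 2.7.** Take $p=1$, and vary $\beta$ so that the expected degree runs through $[1/10,4]$. The graph is well spread by the computation above, and $\max q=o(1)$. Since $\alpha>0$, the expected degree of $H$ is bounded below, so $\liminf\chi>1$.

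At expected degree $1/10$ we have $R<1/2$. At expected degree 4 we have $R>2$. Otherwise (8) with $a=\max q$ would give $1=1/\chi+4-\lambda+o(1)$, which is impossible for $\lambda\le R\le2$.

By Lemma A.5 and continuity, $t=\tau$ for some intermediate $\beta$. Apply Lemma E.3. ∎

**Proof of Claim 2 of Corollary 2.7.** On the infinite lattice put $q(x,y)=1-e^{-\beta|x-y|^{-\alpha}}$. Then $s(a)\asymp a^\gamma$ with $\gamma=1-d/\alpha<1/4$. For $a>0$, the graph with probabilities $(q-a)_+$ splits into finite homogeneous blocks, so (9) holds with $\pi=1$.

The full mean cluster size $\chi_0$ is finite for $\beta<\beta_c$ and diverges as $\beta\uparrow\beta_c$ [2, 3, 14]. For $\beta_c/2\le\beta<\beta_c$, the continuity argument of Lemma E.1 can thus start at $a=0$. It gives
$$1/\chi_a=1/\chi_0+s(a)+O(a^{1-3\gamma})$$
uniformly in $\beta$. Letting $\beta\uparrow\beta_c$ with $a$ fixed, we get $1/\chi_a=s(a)+O(a^{1-3\gamma})$ at $\beta_c$.

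Let $a$ be the least value of $q$ between distinct nodes of $\Lambda$, so that $n\asymp a^{\gamma-1}$. The periodic model is well spread. In its decomposition (1) with $p=1$, the graph $H$ has probabilities $(q-a)/(1-a)$, and
$$\lambda=-n\log(1-a)+\beta_c\sum_{z\notin\Lambda}|z|^{-\alpha}=s(a)+O(a).$$
By Lemma E.2, $1/\chi=1/\chi_a+O(a)$. Hence $\lambda-1/\chi=O(a^{1-3\gamma})$, so $R\to1$ and $\chi\to\infty$. Lemma E.1 gives $\omega\asymp\chi n^{-1/3}$, and therefore
$$t=O\big(n^{1/3}a^{1-3\gamma}\big)=O\big(a^{(2-8\gamma)/3}\big)\to0.$$
Apply Lemma E.3. ∎

The periodic term is necessary. Without it $\lambda\sim na$, so $R$ stays bounded away from 1 and $\beta_c$ lies below the window.

### F.3 Open directions

We do not treat the borderline cases $\lambda\asymp n^{-1/3}$ and $\alpha=4d/3$. We prove the metric limit for well-spread graphs, and do not know whether it holds under the sole hypothesis $\lambda n^{1/3}\to\infty$. Theorem 2.3 determines the diameter only up to constant factors. Our proofs use independence of the edges, so they do not cover the random-matching model of [7].
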